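% Claude. Autonomous unpublished manuscript
\input amstex.tex
\documentstyle{amsppt}

\define\ZZ{{\Bbb Z}}
\define\NN{{\Bbb N}}
\define\RR{{\Bbb R}}
\define\QQ{{\Bbb Q}}
\define\geg{{\goth g}}
\define\ta{\tilde\alpha}
\define\tW{\widetilde{W}}

\magnification1200

\topmatter

\title
Kac--Moody Lie algebras of the arithmetic type and Pell's equation
\endtitle

\abstract
V.V. Nikulin proved that an indecomposable symmetrizable generalized
Cartan matrix has the arithmetic type in exactly four cases: finite,
affine, hyperbolic of rank two, and hyperbolic of higher rank with Weyl
group of finite index in the integral orthogonal group.

We give an elementary proof of this theorem. The original proof rests on
the finite covolume of integral orthogonal groups and on the theory of
reflection groups in hyperbolic spaces. We replace them by Pell's equation
in one direction and by a bound for a set of lattice points in the other.

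The argument also shows that the four cases amount to a single condition,
the finiteness of the index, with no assumption on rank or signature.
\endabstract

\rightheadtext{Arithmetic type and Pell's equation}

\endtopmatter

\document

\subhead
0. Introduction
\endsubhead

The purpose of this note is to give a simpler proof of the main theorem of
Nikulin's lecture \cite{N1, Theorem 2.1}, which is Theorem 2.1 below. It
relates a property of imaginary roots to the index of the Weyl group in the
orthogonal group $O(S)$ of a lattice.

The proof in \cite{N1}, the only one known to us, connects the two through
the volume of a hyperbolic polyhedron. It needs the theorem that $O(S)$ has
finite covolume (reduction theory, see \cite{BH}), the description of
fundamental polyhedra of reflection groups, the criterion for a polyhedron
to have finite volume, and duality of convex cones. We use none of these.
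The three textbook facts which we do use are stated in Sect. 1, and the
proof is in Sect. 2. Sect. 3 removes the assumption on the signature.
Sect. 4 gives the sources of the ideas.

\subhead
1. Reminding on imaginary roots and on two classical theorems
\endsubhead

Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of
size $n$ and rank $l$. Thus $A=(2b_{ij}/b_{ii})$ for an indecomposable
symmetric matrix $B=(b_{ij})$ with coprime integral entries such that
$$
b_{ii}>0,\qquad b_{ij}\le 0\ \ \text{for}\ i\ne j.
\tag1.1
$$
The {\it root lattice} $Q=\bigoplus\ZZ\alpha_i$ carries the form
$(\alpha_i|\alpha_j)=b_{ij}$ and grades the Kac--Moody Lie algebra
$\geg^\prime(A)$. We write $Q_+$ for the set of its elements with
non-negative coordinates. The {\it Weyl group} $W$ is generated by the
isometries
$$
r_i(x)=x-\frac{2(x|\alpha_i)}{b_{ii}}\,\alpha_i
$$
of $Q$. The {\it support} of $\sum k_i\alpha_i$ is the set of indices $i$
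with $k_i\ne 0$. It is viewed as a graph in which $i\ne j$ are joined when
$b_{ij}\ne 0$. Let $K$ be the set of non-zero $\alpha\in Q_+$ with
connected support such that $(\alpha|\alpha_i)\le 0$ for all $i$.

\smallpagebreak

\noindent
(1.2) {\it Imaginary roots} \cite{Ka, Theorem 5.4}. One has
$W(K)\subset Q_+$, and the set of imaginary roots is
$\Delta^{im}=W(K)\cup -W(K)$.

\smallpagebreak

\noindent
(1.3) {\it The Perron--Frobenius theorem} (\cite{HJ, Theorem 8.4.4},
applied to $bI-B$ for large $b$). The least eigenvalue of $B$ is simple and
has an eigenvector with all coordinates positive.

\smallpagebreak

\noindent
(1.4) {\it Pell's equation} \cite{IR, Proposition 17.5.2}. If a positive
integer $R$ is not a square, then $p^2-Rq^2=1$ for some positive integers
$p,q$.

\subhead
2. The four cases of the arithmetic type
\endsubhead

Put $M=Q/\text{Ker}\,(.|.)$, and let $\pi:Q\to M$ be the projection. Let
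$S$ be the non-degenerate form induced on $M$, and $O(S)$ the group of
isometries of $M$. Let $\tW\subset O(S)$ be the image of $W$, and
$\ta_i=\pi(\alpha_i)$. A vector is called {\it negative} if its square is
negative. Signatures list the numbers of positive, negative and zero
eigenvalues, in this order. By $\NN$ we mean the positive integers.

\definition{Definition 2.1 \cite{N1}}
The matrix $A$ and the algebra $\geg^\prime(A)$ are of the
{\it arithmetic type} if every negative $x\in M$ has a multiple $mx$,
$m\in\NN$, in $\pi(\Delta^{im})$.
\enddefinition

\proclaim{Theorem 2.1 (Nikulin)}
The matrix $A$ is of the arithmetic type if and only if one of the
following holds:

(a) $B$ has the signature $(l,0,0)$ (finite type);

(b) $B$ has the signature $(l,0,1)$ (affine type);

(c) $B$ has the signature $(1,1,0)$; equivalently, $B$ is indefinite and
$l=2$;

(d) $B$ has the signature $(l-1,1,n-l)$ with $l\ge 3$, and
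$[O(S):\tW]<\infty$.
\endproclaim

\demo{Proof}
If $B$ is positive semi-definite, there are no negative vectors, so $A$ is
of the arithmetic type. By (1.3), we are then in the case (a) or (b).

From now on $B$ has a negative eigenvalue. Since $b_{11}>0$, we have
$l\ge 2$. Approximate the eigenvector of (1.3) by a rational vector and
clear denominators. This gives $\eta\in Q_+$ with full support and
$(\eta|\alpha_i)<0$ for all $i$. In particular, $\eta\in K$. Put
$$
h=\pi(\eta),\qquad c=-S(h,h)>0,\qquad V=M\otimes\QQ,\qquad
C=\sum_{i=1}^n\QQ_{\ge 0}\,\ta_i\subset V.
$$
Orthogonal complements are taken in $V$. By the choice of $\eta$ and by
(1.2),
$$
S(\ta_i,h)<0\ \ \text{for all}\ i,\qquad \tW h\subset C.
\tag2.1
$$

Consider the condition
$$
\text{every negative vector of $V$ lies in $C\cup -C$.}
\tag2.2
$$
It holds if $A$ is of the arithmetic type, because
$\Delta^{im}\subset Q_+\cup -Q_+$.

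By (2.1), no non-zero vector of $C\cup -C$ is orthogonal to $h$. So under
(2.2) the non-degenerate space $h^\perp$ has no negative vectors, and $S$
is {\it hyperbolic}, that is, of the signature $(l-1,1,0)$. By the law of
inertia, $x^\perp$ is then positive definite for every negative $x\in V$.

\proclaim{Lemma 2.2}
If (2.2) holds, then $A$ is of the arithmetic type.
\endproclaim

\demo{Proof}
Let $x\in M$ be negative. Since $\Delta^{im}$ is invariant under $W$ and
$-1$, we may replace $x$ by any element of $\pm\tW x$. Choose it so that
the integer $-S(x,h)$ is positive and as small as possible. Then $x\in C$,
by (2.1) and (2.2).

Suppose that $s=2S(x,\ta_i)/b_{ii}>0$ for some $i$. For rational
$0\le t\le s$, the vector $x-t\ta_i$ has the square
$S(x,x)-t(s-t)b_{ii}<0$, so it is not orthogonal to $h$. Hence
$r_ix=x-s\ta_i$ lies on the same side of $h^\perp$ as $x$. With (2.1), this
gives $0<-S(r_ix,h)<-S(x,h)$, against the choice of $x$. Therefore
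$S(x,\ta_i)\le 0$ for all $i$.

Write $mx=\pi(\alpha)$ with $m\in\NN$ and $\alpha\in Q_+$. Split
$\alpha=\sum\gamma_j$ according to the connected components of its support;
the $\gamma_j$ are mutually orthogonal. We have
$(\gamma_j|\alpha_i)=(\alpha|\alpha_i)\le 0$ for $i$ in the support of
$\gamma_j$, and $(\gamma_j|\alpha_i)\le 0$ for the other $i$ by (1.1). So
$\gamma_j\in K$ and $(\gamma_j|\gamma_j)\le 0$ for all $j$. As $\alpha$ is
negative, so is one of the $\gamma_j$, say $\gamma_1$. The other
$\pi(\gamma_j)$ lie in the positive definite space $\pi(\gamma_1)^\perp$
and thus vanish. Hence $mx=\pi(\gamma_1)\in\pi(\Delta^{im})$.
\enddemo

\proclaim{Lemma 2.3}
If $A$ is of the arithmetic type, then $[O(S):\tW]<\infty$.
\endproclaim

\demo{Proof}
We have seen that $S$ is hyperbolic. We claim that the set
$$
X=\{x\in C\cap M\ |\ S(x,x)=-c,\ \ S(x,\ta_i)\le 0\ \text{for all}\ i\}
$$
is finite. Let $x=\sum k_i\ta_i\in X$ with all $k_i\ge 0$, and let
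$J=\{i\ |\ S(x,\ta_i)=0\}$. Since $S$ is integral on $M$,
$$
c=\sum_{i\notin J}k_i\,|S(x,\ta_i)|\ \ge\ \sum_{i\notin J}k_i.
\tag2.3
$$
The $\ta_i$ with $i\in J$ span a subspace of $x^\perp$, and this subspace
is positive definite. So the orthogonal projection $p_J$ onto its
orthogonal complement is defined, and
$$
x=p_J(x)=\sum_{i\notin J}k_i\,p_J(\ta_i).
$$
There are finitely many sets $J$, so (2.3) shows that $X$ is a bounded
subset of the lattice $M$. This proves the claim.

The stabilizer of $h$ in $O(S)$ acts faithfully on the positive definite
lattice $h^\perp\cap M$, so it is finite. Hence
$F=\{g\in O(S)\ |\ gh\in X\}$ is finite. Now let $g\in O(S)$. By the
assumption and (1.2), a positive multiple of $gh$ lies in $\pm\tW\pi(K)$.
Thus $gh\in\pm\tW X$, and $O(S)=\tW F\cup\tW(-F)$.
\enddemo

The next lemma does not assume that $S$ is hyperbolic. For $y\in h^\perp$,
put $d(y)=S(y,y)/c$.

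\proclaim{Lemma 2.4}
Let $l\ge 3$ and $[O(S):\tW]<\infty$. Then $h+y\in C$ for every
$y\in h^\perp$ with $0<d(y)<1$.
\endproclaim

\demo{Proof}
Put $d=d(y)$, and let $P$ be the non-degenerate plane spanned by $h$ and
$y$.

First suppose that $d$ is not a square in $\QQ$. For integers $t,u$ with
$t^2-du^2=1$, the formulas
$$
gh=th+uy,\qquad gy=du\,h+ty,\qquad g=1\ \text{on}\ P^\perp
\tag2.4
$$
define an isometry of $V$ of determinant $1$. It has the form
$g=1+(t-1)E+uT$, where the endomorphisms $E,T$ of $V$ do not depend on
$t,u$. Choose $N\in\NN$ such that $Nd\in\ZZ$ and both $NE$ and $NT$ map $M$
into $M$. By (1.4), there are $p,q\in\NN$ with $p^2-N^2dq^2=1$. Take
$$
t=p^2+N^2dq^2=1+2N^2dq^2,\qquad u=2Npq.
$$
Then $t^2-du^2=1$, and $N$ divides $t-1$ and $u$. So $g\in O(S)$.

By (2.4), $g^mh=t_mh+u_my$, where the positive rational numbers $t_m,u_m$
are given by $t_m+u_m\sqrt d=(t+u\sqrt d)^m$. We have $t_m^2-du_m^2=1$ and
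$t_m\ge t^m\to\infty$, so $u_m/t_m\to 1/\sqrt d>1$. Since the index is
finite, $g^m\in\tW$ for infinitely many $m\in\NN$. Choose such an $m$ with
$u_m>t_m$. Then (2.1) gives
$$
u_m(h+y)=g^mh+(u_m-t_m)h\in C.
$$

Now suppose that $d$ is a square. As $l\ge 3$, there is $z\in P^\perp$ with
$d(z)\ne 0$. After scaling $z$, we may assume that $d(z)=fd$ for a non-zero
integer $f$. For large $k\in\NN$, the integer $k^2+f$ is not a square, and
the number
$$
d(y\pm z/k)=d\cdot(k^2+f)/k^2
$$
is a non-square lying between $0$ and $1$. By the first case, both vectors
$h+y\pm z/k$ belong to $C$. So does their midpoint $h+y$.
\enddemo

We can now finish the proof of the theorem.

Let $l\ge 3$. If $A$ is of the arithmetic type, then $S$ is hyperbolic, and
Lemma 2.3 gives (d). Conversely, assume (d). Then $h^\perp$ is positive
definite, so every negative $x\in V$ equals $s(h+y)$ with $0\ne s\in\QQ$
and $y\in h^\perp$. From $S(x,x)=s^2c\,(d(y)-1)<0$ we get $y=0$ or
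$0<d(y)<1$. So (2.2) holds by Lemma 2.4, and Lemma 2.2 applies.

Let $l=2$. We have to show that $n=2$ and that $A$ is of the arithmetic
type. If $n\ge 3$, there is a non-trivial linear relation among
$\ta_1,\ta_2,\ta_3$. By (2.1), it has coefficients of both signs, and one
of the signs occurs exactly once. After renumbering,
$\ta_1=p\ta_2+q\ta_3$ with $p,q\ge 0$. Then
$b_{11}=pb_{12}+qb_{13}\le 0$, which is false. So $n=2$. By (1.1), a vector
$k_1\ta_1+k_2\ta_2$ with $k_1k_2\le 0$ is not negative. So (2.2) holds, and
Lemma 2.2 applies again.
\enddemo

\subhead
3. A criterion without conditions on the signature
\endsubhead

The cases (a)---(d) can be stated as one.

\proclaim{Theorem 3.1}
An indecomposable symmetrizable generalized Cartan matrix is of the
arithmetic type if and only if $[O(S):\tW]<\infty$.
\endproclaim

\demo{Proof}
If $B$ is positive semi-definite, then $O(S)$ is finite and both conditions
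hold. Let $B$ be indefinite. By Lemma 2.3 and Theorem 2.1, it remains to
show that $S$ is hyperbolic when $l\ge 3$ and the index is finite.

If it is not, then $h^\perp$ is indefinite. The open set $0<d(y)<1$ in
$h^\perp\otimes\RR$ then contains a hyperbola, so its rational points form
an unbounded set. For each such point, Lemma 2.4 gives
$h+y=\sum k_i\ta_i$ with all $k_i\ge 0$. Pairing with $h$, we get
$c=\sum k_i|S(\ta_i,h)|\ge\sum k_i$. This bounds $y$, a contradiction.
\enddemo

\subhead
4. On earlier work
\endsubhead

Theorem 2.1 is due to Nikulin, and so is the idea of comparing the negative
vectors with the cone $C$. In \cite{N2, Definition 1.4.1} he takes the
condition (2.2) as the definition of the arithmetic type for reflection
groups of hyperbolic lattices. The vector $\eta$ is standard: see
\cite{Ka, Theorem 5.6}, and \cite{DHR, Sect. 2} for its construction from
(1.3).

Lemma 2.2 combines two known arguments. One is the descent used for
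hyperbolic root systems (\cite{Mo}, \cite{Ka, Proposition 5.10}). The other
is the splitting of the support from \cite{N1, Lemma 2.2}.

The simplification lies in Lemmas 2.3 and 2.4, which take the place of all
arguments with volumes and fundamental domains. The closest precedent we
know for Lemma 2.4 is due to Kov\'acs \cite{Ko, Sect. 3}. He solves Pell's
equation in planes of the N\'eron--Severi lattice of a K3 surface to obtain
effective classes. Here the solutions are turned into isometries of $M$,
and the finite index puts their powers into the Weyl group. Finiteness
statements for vectors of a fixed square in a chamber, as in Lemma 2.3, are
also familiar from K3 surfaces \cite{St}.

In \cite{N1, Sects. 3 and 4}, Theorem 2.1 is combined with earlier
finiteness theorems of Nikulin and Vinberg on reflective lattices to
arrange the matrices of the case (d) in finitely many series. Those
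theorems are quoted in \cite{N1}, and we neither use nor reprove them.

\Refs
\widestnumber\key{DHR}

\ref\key BH \by A. Borel and Harish-Chandra
\paper Arithmetic subgroups of algebraic groups
\jour Ann. of Math. \vol 75 \yr 1962 \pages 485--535
\endref

\ref\key DHR \by M. Dyer, C. Hohlweg and V. Ripoll
\paper Imaginary cones and limit roots of infinite Coxeter groups
\paperinfo arXiv:1303.6710
\endref

\ref\key HJ \by R.A. Horn and C.R. Johnson
\book Matrix analysis
\publ Cambridge Univ. Press \yr 1985
\endref

\ref\key IR \by K. Ireland and M. Rosen
\book A classical introduction to modern number theory
\bookinfo 2nd ed. \publ Springer \yr 1990
\endref

\ref\key Ka \by V.G. Kac
\book Infinite dimensional Lie algebras
\bookinfo 3rd ed. \publ Cambridge Univ. Press \yr 1990
\endref

\ref\key Ko \by S.J. Kov\'acs
\paper The cone of curves of K3 surfaces revisited
\paperinfo arXiv:1309.5562
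\endref

\ref\key Mo \by R.V. Moody
\paper Root systems of hyperbolic type
\jour Adv. Math. \vol 33 \yr 1979 \pages 144--160
\endref

\ref\key N1 \by V.V. Nikulin
\paper A lecture on Kac--Moody Lie algebras of the arithmetic type
\paperinfo arXiv:alg-geom/9412003
\endref

\ref\key N2 \by V.V. Nikulin
\paper Reflection groups in hyperbolic spaces and the denominator formula
for Lorentzian Kac--Moody Lie algebras
\paperinfo arXiv:alg-geom/9503003
\endref

\ref\key St \by H. Sterk
\paper Finiteness results for algebraic K3 surfaces
\jour Math. Z. \vol 189 \yr 1985 \pages 507--513
\endref

\endRefs

\enddocument
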